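\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathscr T}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}

\title{\bf The exact law of the greedy independent set\\ on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the law of the size $G_n$ of the greedy independent set on a Galton--Watson tree conditioned to have $n$ vertices, for every offspring distribution. This extends the formula of Contat and Panholzer for Cayley trees, and gives an explicit formula for uniform plane trees. We deduce a local central limit theorem, with a closed expression for the variance, for critical offspring distributions attracted to a stable law of index in $(1,2]$. Criticality alone does not imply any central limit theorem. The proofs rest on an integrable system of two differential equations.
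\end{abstract}

\section{Introduction}

A set of vertices of a finite graph is \emph{independent} if it spans no edge. To build one, inspect the vertices in a uniform random order. Declare the current vertex \emph{active} if it has no active neighbour so far, and \emph{blocked} otherwise. The active vertices form the \emph{greedy independent set}.

The density of this set is well understood on trees. It was computed on regular trees and on infinite trees with i.i.d.\ degrees, see \cite{PS,DFK}. Krivelevich, M\'esz\'aros, Michaeli and Shikhelman \cite{KMMS} proved a general law of large numbers through local limits, which gives the density $1/2$ for uniform Cayley trees. Exact distributions are much rarer. Contat \cite[Theorem 1]{Contat} showed that on a uniform rooted Cayley tree with $n$ vertices, the size $G_n$ of the greedy independent set is distributed as the number $H_n$ of vertices at even height. Consequently
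\begin{equation}\label{eq:cayley}
\P(G_n=k)=\binom nk\frac{k^{n-k}(n-k)^{k-1}}{n^{n-1}},\qquad 1\le k\le n-1,
\end{equation}
a formula found independently by Panholzer \cite{Pan}. Contat's proof uses the invariance of the tree under rerooting at a uniform vertex. This fails for general Galton--Watson trees, and we know of no analogue of \eqref{eq:cayley} for them in the literature, even for uniform plane trees.

In this paper we treat all offspring distributions. Let $\mu=(\mu_d)_{d\ge0}$ be a probability measure with $0<\mu_0<1$, and set
$$\phi(s)=\sum_{d\ge0}\mu_ds^d,\qquad \Phi(s)=\int_0^s\phi(r)\,dr .$$
Let $\T$ be a Galton--Watson plane tree with offspring distribution $\mu$, and let $\T_n$ be $\T$ conditioned to have $n$ vertices. We only consider those $n$ for which this makes sense. From now on $G_n$ and $H_n$ refer to $\T_n$, so that Cayley trees correspond to $\mu=\mathrm{Poisson}(1)$. The laws of all the $G_n$ are encoded by
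$$y=\sum_{n,k}\P(|\T|=n)\,\P(G_n=k)\,z^nu^k .$$

\begin{theorem}\label{thm:exact}
Let $g$ be the compositional inverse of $\Phi$. There is a unique pair $(c,v)$ of formal power series in $z$, with coefficients in $\mathbb R[u]$ and without constant term, such that
\begin{equation}\label{eq:exact}
z=g(c+v)\,g'(c+uv)=\int_0^v g'(c+w)\,g'(c+uw)\,dw .
\end{equation}
For this pair we have $y=g(c+uv)$.
\end{theorem}

A finite formula with nonnegative terms for $\P(G_n=k)$ is given in \eqref{eq:coef}. The proof also determines the law on a uniform tree with any prescribed degree sequence (Proposition \ref{prop:system}). The idea is to run the algorithm twice with the same order, once on the tree and once with its root blocked. This leads to the system $X'=z\phi(Y)$, $Y'=zu\phi(X)$, along which $\Phi(Y)-u\Phi(X)$ is constant. For $z=u=1$ it reduces to the single equation used to compute densities in \cite{DFK,KMMS}. The conserved quantity explains Contat's identity, and it solves the case of plane trees.

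\begin{theorem}\label{thm:cases}
\emph{(i)} The variables $G_n$ and $H_n$ have the same law for all $n$ if and only if $\mu$ is a Poisson distribution.

\emph{(ii)} On a uniform plane tree with $n\ge2$ vertices we have, for $u>0$,
$$\E[u^{G_n}]=\binom{2n-2}{n}^{-1}[x^n]\left(\frac{(1+ux)^{u-1}}{(1-x)^{2u}}\right)^{\frac{n-1}{1+u}}.$$
\end{theorem}

In \cite{Contat}, a local central limit theorem is derived from \eqref{eq:cayley}. To extend it, suppose that $\mu$ is \emph{critical}, i.e.\ has mean one, and let $\sigma^2\in(0,\infty]$ be its variance. Define $q\in(0,1)$ by $\int_q^1ds/\phi(s)=1$, and put
\begin{equation}\label{eq:const}
p=\phi(q),\qquad \iota=\int_q^1\phi(s)\,ds,\qquad
\gamma^2=2\iota^2-\iota+p^2(1-\iota)-\frac{(2\iota-1+p^2)^2}{\sigma^2},
\end{equation}
where the last term is $0$ if $\sigma^2=\infty$. Consider the condition
\begin{equation}\label{eq:H}
t\mapsto\phi(1-t)-(1-t)\ \text{ is regularly varying at $0^+$ with index }\alpha\in(1,2].\tag{H}
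\end{equation}
It is equivalent to $\mu$ being in the domain of attraction of an $\alpha$-stable law (see \cite[Chapter 8]{BGT}), and it holds whenever $\sigma^2<\infty$.

\begin{theorem}\label{thm:llt}
\emph{(i)} If $\mu$ is critical and satisfies \eqref{eq:H}, then $\gamma^2>0$ and
$$\sup_{k\in\Z}\left|\sqrt n\,\P(G_n=k)-\frac1{\sqrt{2\pi\gamma^2}}\exp\left(-\frac{(k-\iota n)^2}{2\gamma^2n}\right)\right|\xrightarrow[n\to\infty]{}0 .$$

\emph{(ii)} There is a critical $\mu$ for which $G_n$ is not asymptotically normal, whatever the centering and the scaling.
\end{theorem}

For Cayley trees we recover $(\iota,\gamma)=(\frac12,\frac14)$. For uniform plane trees, where $\phi(s)=1/(2-s)$, we get $(\frac12\log3,\frac13)$. For uniform binary trees, where $\phi(s)=(1+s)^2/4$, we get $(\frac{38}{81},\frac{16}{81})$.

The constant $q$ already appears in \cite{DFK}, and the density $\iota$ is within reach of the method of \cite{KMMS}. The novelty of Theorem \ref{thm:llt} lies in the fluctuations. Central limit theorems for other almost local parameters of conditioned Galton--Watson trees are proved in \cite{RSW} under moment conditions. Our proof instead turns the differential system into a three-dimensional random walk (Section \ref{sec:walk}). We do not characterise all the laws $\mu$ for which the conclusion of (i) holds.

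\paragraph{Independent sets of edges.} The greedy \emph{matching} is obtained by inspecting the edges in a uniform order and keeping each edge that meets no edge kept earlier. Let $M_n$ be its size on $\T_n$. It was studied on Cayley trees in \cite{DFP,Pan}, and its law on uniform plane trees is given in \cite[Theorem 3]{Contat}. Our method again covers every $\mu$.

\begin{theorem}\label{thm:edges}
There is a unique pair $(\tilde x,\tilde y)$ of formal power series in $z$, with coefficients in $\mathbb R[u]$ and without constant term, such that
$$z=\frac{\tilde y}{R(\tilde y)}=\int_{\tilde x}^{\tilde y}\frac{ds}{R(s)},\qquad\text{where } R(s)=\sqrt{u\phi(s)^2+(1-u)\phi(\tilde x)^2}.$$
For this pair we have $\tilde y=\sum_{n,k}\P(|\T|=n)\P(M_n=k)z^nu^k$.
\end{theorem}

\noindent The proof closes Section \ref{sec:system}.

\section{Greedy independent sets and a differential system}\label{sec:system}

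This section contains the proofs of Theorems \ref{thm:exact}, \ref{thm:cases} and \ref{thm:edges}. All series in it are formal.

\subsection{Independent set of vertices for Galton--Watson trees}

Give the vertices of a finite plane tree $\bt$ independent uniform \emph{priorities} in $[0,1]$, and inspect them by decreasing priority. Let $\pi(\bt)$ be the priority of the root if the root is active, and $0$ otherwise. This is the ``bonus'' of Gamarnik and Goldberg \cite{GG}.

Take formal variables $(a_d,b_d)_{d\ge0}$. A vertex with $d$ children has weight $a_d$ if it is active and $b_d$ if it is blocked. Let $w(\bt)$ be the product of the weights. Let $w^\circ(\bt)$ be the same product in a second run of the algorithm, with the same priorities, in which the root is blocked from the start. For $t\in[0,1]$ set
$$X(t)=\sum_{\bt}\E\big[w^\circ(\bt)\mathbf 1_{\pi(\bt)\le t}\big],\qquad Y(t)=\sum_{\bt}\E\big[w(\bt)\mathbf 1_{\pi(\bt)\le t}\big].$$
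In both sums $\pi(\bt)$ refers to the first run. The coefficients of $Y(1)$ give, up to normalisation, the joint law of the numbers of active vertices of each degree in a uniform plane tree with prescribed degrees.

\begin{prop}\label{prop:system}
Let $A(s)=\sum a_ds^d$ and $B(s)=\sum b_ds^d$. Then $(X,Y)$ is the unique solution without constant term of
\begin{equation}\label{eq:system}
X'=B(Y),\qquad Y'=A(X),\qquad X(0)=Y(0),\qquad X(1)=B(Y(1)).
\end{equation}
\end{prop}

\begin{proof}
Let $r$ be the priority of the root of $\bt$, and let $\bt_1,\dots,\bt_d$ be the subtrees of its children. These subtrees evolve separately until the root is inspected. Hence the root is active if and only if $\pi(\bt_i)<r$ for every $i$. A vertex that never becomes active has no influence on the other vertices, so
$$w^\circ(\bt)=b_d\prod_{i=1}^dw(\bt_i),\qquad
w(\bt)=\begin{cases}a_d\prod_{i=1}^dw^\circ(\bt_i)&\text{if the root is active,}\\ w^\circ(\bt)&\text{otherwise.}\end{cases}$$
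Summing the first identity over $\bt$ gives $X(1)=B(Y(1))$. The second case of the second identity gives $X(0)=Y(0)$. Finally, the event $0<\pi(\bt)\le t$ is almost surely the event that $r\le t$ and $\pi(\bt_i)\le r$ for all $i$. Integrating over $r$, we obtain
$$X(t)-X(0)=\int_0^tB(Y(r))\,dr,\qquad Y(t)-Y(0)=\int_0^tA(X(r))\,dr .$$
For uniqueness, suppose that the terms of total degree less than $n$ in the $a_d,b_d$ are known. Then \eqref{eq:system} determines the terms of degree $n$ in $X'$, $Y'$ and $X(1)$. These determine those of $X$, then of $Y(0)$, then of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take $a_d=zu\mu_d$ and $b_d=z\mu_d$, so that $Y(1)=y$. Write $x=X(1)$ and $m_0=X(0)=Y(0)$. The system becomes
\begin{equation}\label{eq:gw}
X'=z\phi(Y),\qquad Y'=zu\phi(X),\qquad x=z\phi(y).
\end{equation}
The derivative of $\Phi(Y)-u\Phi(X)$ vanishes, and so
\begin{equation}\label{eq:integral}
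\Phi(Y)-\Phi(m_0)=u\big(\Phi(X)-\Phi(m_0)\big).
\end{equation}
Put $c=\Phi(m_0)$, $V=\Phi(X)-c$ and $v=V(1)$. Then $X=g(c+V)$ and $Y=g(c+uV)$. Since $g'=1/(\phi\circ g)$, the relation $x=z\phi(y)$ is the first equality in \eqref{eq:exact}. Likewise $V'=z\phi(X)\phi(Y)$ reads $z=V'g'(c+V)g'(c+uV)$, and integrating over $[0,1]$ gives the second.

The two expressions for $z$ in \eqref{eq:exact} have linear parts $(c+v)/\mu_0^2$ and $v/\mu_0^2$. Uniqueness therefore follows from the formal inverse function theorem.
\end{proof}

\subsection{Cayley trees and plane trees}

\begin{proof}[Proof of Theorem \ref{thm:cases} (i)]
If $\mu$ is Poisson, then $\Phi$ is an affine function of $\phi$. By \eqref{eq:integral}, the derivative $(Y-X)'=z(u\phi(X)-\phi(Y))$ is then constant. As $Y(0)=X(0)$, we get $y-x=zu\phi(x)-z\phi(y)$, that is,
$$y=zu\,\phi\big(z\phi(y)\big).$$
This equation characterises the generating function of the size and the number of vertices at even height of $\T$. We have thus recovered Contat's identity.

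Conversely, let $n\ge3$. We have $H_n=1$ exactly when the tree is a star rooted at its centre. We have $G_n=1$ exactly when the tree is a star, rooted at its centre or at a leaf, whose centre is inspected first. If these events are equally likely, then
$$\mu_{n-1}\mu_0^{n-1}=\tfrac1n\big(\mu_{n-1}\mu_0^{n-1}+\mu_1\mu_{n-2}\mu_0^{n-2}\big).$$
This also holds trivially when $\P(|\T|=n)=0$. Hence $d\mu_d=(\mu_1/\mu_0)\mu_{d-1}$ for all $d\ge1$, and $\mu$ is Poisson.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cases} (ii)]
Take $a_d=zu$ and $b_d=z$ in Proposition \ref{prop:system}. Then \eqref{eq:gw} and \eqref{eq:integral} hold with $\phi(s)=1/(1-s)$. The product $(1-X)(1-Y)$ has derivative $-z(1+u)$, and $z=x(1-y)$. Therefore
$$(1-m_0)^2=(1-x)(1-y)+z(1+u)=(1-y)(1+ux).$$
On the other hand, \eqref{eq:integral} gives $1-y=(1-x)^u(1-m_0)^{1-u}$. Eliminating $m_0$, we find
$$y=1-\frac1{\Psi(x)},\qquad x=z\Psi(x),\qquad\text{where }\Psi(x)=\left(\frac{(1+ux)^{u-1}}{(1-x)^{2u}}\right)^{\frac1{1+u}}.$$
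Lagrange inversion yields $[z^n]y=\frac1n[x^{n-1}]\Psi'\Psi^{n-2}=\frac1{n-1}[x^n]\Psi^{n-1}$. It remains to divide by the number $\frac1{n-1}\binom{2n-2}n$ of plane trees with $n$ vertices.
\end{proof}

\subsection{Independent set of edges}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
Now give the priorities to the edges. Let $M$ be the size of the greedy matching of $\T$. Let $\pi$ be the priority of the kept edge at the root, with $\pi=0$ if there is none. Restricting expectations to finite trees, set
$$P(t)=\E\big[z^{|\T|}u^M\mathbf 1_{\pi\le t}\big],\qquad F(t)=\E\big[z^{|\T|}u^M\max(t,\pi)\big].$$
Then $F'=P$, and $F(1)=P(1)$ is the series we are looking for.

For an edge $e$, let $r_e$ be its priority. Let $\pi_e$ be the value of $\pi$ for the subtree attached to the endpoint of $e$ farther from the root, considered alone. The root is matched through the edge of highest priority among its edges with $r_e>\pi_e$, if there is one. Thus $\pi\le t$ if and only if $r_e\le\max(t,\pi_e)$ for every edge $e$ at the root. An edge subject to this constraint contributes, together with its subtree, the factor $F(t)$. In particular $P(0)=z\phi(F(0))$.

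Similarly, a given edge at the root, of priority $t$, is kept if and only if all the other edges at its two endpoints satisfy this constraint. In that case their subtrees keep their own greedy matchings. Hence
$$P'=uz^2\phi'(F)\phi(F).$$
It follows that $P^2-uz^2\phi(F)^2$ is constant, so that $F'=P=zR(F)$ with $\tilde x=F(0)$. Evaluating at $t=1$ gives the first equation of the theorem, and integrating $F'/R(F)$ gives the second. The linear parts of the two expressions for $z$ are $\tilde y/\mu_0$ and $(\tilde y-\tilde x)/\mu_0$, which gives uniqueness.
\end{proof}

\section{A random walk encoding}\label{sec:walk}

In this section we express the law of $G_n$ through a random walk, and we prove the estimates on this walk needed for Theorem \ref{thm:llt}.

Let $\X(z,u,m)$ and $\Y(z,u,m)$ be the power series defined by
$$\partial_z\X=\phi(\Y),\qquad\partial_z\Y=u\phi(\X),\qquad \X=\Y=m\ \text{ at } z=0 .$$
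Explicitly, $\X=\sum_jz^j\X_j$, where $j!\,\X_j$ is obtained by applying $(\phi(s')\partial_s+u\phi(s)\partial_{s'})^j$ to $s$ and setting $s=s'=m$. The same recipe applied to $s'$ gives $\Y$. Both series have nonnegative coefficients, and the power of $u$ never exceeds that of $z$. The key point is that
$$\Theta:=m+z\phi(\Y)-\X=\sum_{j\ge2}(j-1)z^j\X_j$$
also has nonnegative coefficients. The solution of \eqref{eq:gw} is $X(t)=\X(zt,u,m_0)$ and $Y(t)=\Y(zt,u,m_0)$. The condition $x=z\phi(y)$ therefore gives
\begin{equation}\label{eq:fixed}
m_0=\Theta(z,u,m_0),\qquad y=\Y(z,u,m_0).
\end{equation}
Since $z^2$ divides $\Theta$, the first equation determines $m_0$. By Lagrange inversion and the formula $\P(|\T|=n)=\frac1n[s^{n-1}]\phi(s)^n$, we obtain for every $\mu$
\begin{equation}\label{eq:coef}
\P(G_n=k)=\frac{n}{[s^{n-1}]\phi(s)^n}\;[z^nu^k]\Big(\Y(z,u,0)+\sum_{1\le j\le n/2}\frac1j\,[m^{j-1}]\,\Theta^j\,\partial_m\Y\Big).
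\end{equation}

From now on $\mu$ is critical, and $h$ is the greatest common divisor of its support. For $u=1$ we have $\X=\Y$. Picard iteration is monotone, so this series converges for $0\le m\le1$ and $0\le z\le\int_m^1ds/\phi(s)$, with
\begin{equation}\label{eq:flow}
\int_m^{\Y(z,1,m)}\frac{ds}{\phi(s)}=z .
\end{equation}
In particular $\Y(1,1,q)=1$ and $\Theta(1,1,q)=q$. We may thus define random vectors $\eta$ and $\zeta$ in $\Z^3$ by
$$\E[z^{\eta_1}u^{\eta_2}s^{\eta_3}]=\Y(z,u,qs),\qquad \E[z^{\zeta_1}u^{\zeta_2}s^{\zeta_3}]=\frac12+\frac{\Theta(z,u,qs)}{2qs}.$$
The atom of $\zeta$ at $0$ only serves to avoid periodicity. Let $(W_j)_{j\ge0}$ be a random walk started at $0$, with steps distributed as $\zeta$, and independent of $\eta$.

\begin{prop}\label{prop:walk}
For all $n$ and $k$,
\begin{equation}\label{eq:walk}
\P(|\T|=n)\,\P(G_n=k)=\P\big(\eta=(n,k,0)\big)+\sum_{j\ge1}\frac1j\,\E\big[\eta_3\mathbf 1_{\eta+W_j=(n,k,0)}\big].
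\end{equation}
Moreover, the support of $\zeta$ generates the group $\Gamma=\{\bv\in\Z^3:v_1+v_3\in h\Z\}$.
\end{prop}

\begin{proof}
Note that $\zeta_3\ge-1$. Let $\Lambda(z,u)$ be the generating function of the first two coordinates of $W$ at the time when the third first hits $-1$. Decomposing along the first step gives $\Lambda=\Lambda/2+\Theta(z,u,q\Lambda)/(2q)$. By \eqref{eq:fixed} we get $q\Lambda=m_0$ and $y=\E[z^{\eta_1}u^{\eta_2}\Lambda^{\eta_3}]$. So $y$ is the generating function of the position of $\eta+W$ when its third coordinate first vanishes. Formula \eqref{eq:walk} now follows from the cyclic lemma \cite[Section 6.1]{Pit}: if $j$ integers, each at least $-1$, sum to $-l<0$, then exactly $l$ of their $j$ cyclic shifts have partial sums that first reach $-l$ at time $j$.

Since $\phi$ is a series in $s^h$, an induction shows that all monomials of $\X$, $\Y$ and $\Theta$ have total degree $1$ modulo $h$ in $(z,m)$. Thus $\zeta\in\Gamma$ and $\eta\in(1,0,0)+\Gamma$.

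Conversely, $m_0=q\Lambda$ counts trees with a blocked root. So the group generated contains $(n,k,-1)$ whenever $\T_n$ can have a blocked root and $k$ active vertices. Such a $k$ exists for every large $n\equiv1\pmod h$. It therefore suffices to find two consecutive values of $k$ for one $n$. Pick $d\ge2$ with $\mu_d>0$. Take a path of three vertices starting at the root, and add leaves so that each of the three has $d$ children. Inspect first a leaf attached to the root, and then either the second or the third vertex of the path. The outcomes are $k=2d$ and $k=2d-1$.
\end{proof}

The variance of $\zeta$ may be infinite, but only in one direction. Put
$$\nu=\frac1{2q},\qquad \ell_1(\bv)=v_1-\frac pq\,v_3,\qquad \ell_2(\bv)=v_2-\iota v_1+\kappa v_3 ,$$
where $\kappa$ is chosen in the next lemma.

\begin{lemma}\label{lem:moments}
We have $\E\zeta=\nu(1,\iota,0)$ and $\E[\ell_1(\zeta)^2]<\infty$. One can choose $\kappa$ so that $\E[\ell_2(\zeta)^2]=\nu\gamma^2$. If $\sigma^2<\infty$, then $\zeta$ is square integrable and, for this choice, $\E[\ell_2(\zeta)\zeta_3]=0$.
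\end{lemma}

\begin{proof}
For $u=1$, equation \eqref{eq:flow} gives $\partial_z\Y=\phi(\Y)$ and $\partial_m\Y=\phi(\Y)/\phi(m)$. Hence $\E\eta_1=1$ and $\E\eta_3=q/p$. The second derivatives are bounded, because $\phi'\le1$ and $\phi\ge\mu_0$ on $[0,1]$. Since $0\le\eta_2\le\eta_1$, the vector $\eta$ is square integrable, even if $\sigma^2=\infty$.

By uniqueness in the defining system, $\X(z,u,m)=\Y(zu,1/u,m)$. So $\X(z,u,qs)$ is the generating function of $\eta^*=(\eta_1,\eta_1-\eta_2,\eta_3)$. As in \eqref{eq:integral}, we have
\begin{equation}\label{eq:integral2}
\Phi(\Y)-\Phi(\X)=(u-1)\big(\Phi(\X)-\Phi(m)\big),
\end{equation}
and this holds numerically for $|z|,|u|\le1$ and $|m|\le q$. The function $\Phi$ is $C^2$ on the closed unit disc, with $\Phi'(1)=\Phi''(1)=1$. Differentiating \eqref{eq:integral2} in $u$ at $(1,1,q)$ gives $\E\eta_2-\E\eta^*_2=\iota$. Therefore
$$\E\eta=\Big(1,\frac{1+\iota}2,\frac qp\Big),\qquad\E\eta^*=\Big(1,\frac{1-\iota}2,\frac qp\Big).$$

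Let $\chi=(1,0,0)+\eta^{(1)}+\dots+\eta^{(\xi)}$, where $\xi$ has law $\mu$, the $\eta^{(i)}$ are copies of $\eta$, and all are independent. With $e_3=(0,0,1)$, the definition of $\Theta$ becomes an identity between measures:
$$2q\,\mathrm{Law}(\zeta+e_3)+\mathrm{Law}(\eta^*)=2q\,\delta_{e_3}+\mathrm{Law}(\chi).$$
First moments give $\E\zeta=\nu(1,\iota,0)$. For a linear form $\ell$, writing $a=\ell(1,0,0)$ and $\tau=\E\ell(\eta)$, we have
$$\E[\ell(\chi)^2]=a^2+2a\tau+\E[\ell(\eta)^2]+\sigma^2\tau^2,$$
with the convention $\infty\cdot0=0$. Thus $\ell(\zeta)$ is square integrable if $\sigma^2<\infty$ or if $\tau=0$. The latter holds for $\ell_1$.

Now take $\ell=\ell_2$, so that $a=-\iota$, $\tau=\frac{1-\iota}2+\kappa q/p$ and $\E\ell(\zeta)=0$. The identity between measures gives
$$2q\,\E[\ell(\zeta)^2]=\iota^2-2\iota\tau+\sigma^2\tau^2+\E[\ell(\eta)^2]-\E[\ell(\eta^*)^2].$$
To compute the last difference, evaluate \eqref{eq:integral2} at $(e^{-i\iota t},e^{it},qe^{i\kappa t})$ and differentiate twice at $t=0$:
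$$\E[\ell(\eta)^2]+\tau^2-\E[\ell(\eta^*)^2]-(\tau-\iota)^2=\iota+2(\tau-\iota-pq\kappa).$$
Since $pq\kappa=p^2(\tau-\frac{1-\iota}2)$, we obtain
$$2q\,\E[\ell_2(\zeta)^2]=2\iota^2-\iota+p^2(1-\iota)-2\tau(2\iota-1+p^2)+\sigma^2\tau^2 .$$
Choose $\kappa$ so that $\tau=(2\iota-1+p^2)/\sigma^2$. The right-hand side is then $\gamma^2$. If $\sigma^2<\infty$, this choice minimises it, and the vanishing of the derivative in $\kappa$ says that $\E[\ell_2(\zeta)\zeta_3]=0$.
\end{proof}

As $\P(\zeta=0)>0$ and $\Gamma$ has rank three, no nonzero linear form of $\zeta$ is almost surely constant. In particular $\gamma^2>0$.

The function $t\mapsto\E[e^{-t\zeta_3}]-1$ is convex and increases from $0$ to $\infty$ on $[0,\infty)$. Define $\beta_j>0$ by $\E[e^{-\zeta_3/\beta_j}]=1+1/j$. By convexity,
\begin{equation}\label{eq:beta}
1\le\beta_j/\beta_i\le j/i\qquad\text{for } i\le j .
\end{equation}
The next lemma is a local limit theorem with different scales in different directions, of the kind proved in \cite{Doney,Griffin}. We include the classical Fourier argument.

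\begin{lemma}\label{lem:llt}
Assume \eqref{eq:H}. There is a random vector $Z$ with continuous density $f$ such that, uniformly in $\bv\in\Gamma$,
$$j\beta_j\,\P(W_j=\bv)=h\,f\Big(\frac{\ell_1(\bv)-\nu j}{\sqrt j},\frac{\ell_2(\bv)}{\sqrt j},\frac{v_3}{\beta_j}\Big)+o(1).$$
Either $Z$ is Gaussian, or $(Z_1,Z_2)$ is Gaussian and independent of $Z_3$. In both cases $Z_2$ has law $\mathcal N(0,\nu\gamma^2)$ and is independent of $Z_3$, whose density is positive at $0$. The same estimate holds for the first and third coordinates of $W_j$, with $\sqrt j\beta_j$ in place of $j\beta_j$ and the density of $(Z_1,Z_3)$ in place of $f$.
\end{lemma}

\begin{proof}
We first prove convergence in law. With $\Y=\Y(1,1,qs)$, we have $\E[s^{\zeta_3}]-1=(\phi(\Y)-\Y)/(2qs)$, and $1-\Y\sim(q/p)(1-s)$ as $s\uparrow1$. By \eqref{eq:H}, it follows that $\E[e^{-t\zeta_3/\beta_j}]^j\to e^{t^\alpha}$ for $t\ge0$. So the third coordinate of $W_j$, divided by $\beta_j$, converges to a centred $\alpha$-stable variable $Z_3$, which has a positive density.

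If $\sigma^2<\infty$, the joint convergence and the properties of $Z$ follow from the central limit theorem and Lemma \ref{lem:moments}. If $\sigma^2=\infty$, then $\beta_j/\sqrt j\to\infty$. Let $U$ be a linear combination of $\ell_1(\zeta)-\nu$ and $\ell_2(\zeta)$. Splitting according to whether $|U|\le K$, and using the Cauchy--Schwarz inequality on the other part, we get
$$j\,\E\big|(e^{iU/\sqrt j}-1)(e^{it\zeta_3/\beta_j}-1)\big|\le\frac{K|t|\sqrt j\,\E|\zeta_3|}{\beta_j}+\Big(\E[U^2\mathbf 1_{|U|>K}]\cdot j\,\E|e^{it\zeta_3/\beta_j}-1|^2\Big)^{1/2}.$$
The factor $j\,\E|e^{it\zeta_3/\beta_j}-1|^2$ is bounded, by the convergence to $Z_3$. Letting $j$ and then $K$ tend to infinity, we see that the left-hand side tends to $0$. The limiting characteristic function therefore factorises, which gives joint convergence with $Z_3$ independent of $(Z_1,Z_2)$. In both cases the Gaussian part is nondegenerate, by the observation following Lemma \ref{lem:moments}.

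Let $\psi$ be the characteristic function of $(\ell_1(\zeta),\ell_2(\zeta),\zeta_3)$, and let $D_j=\mathrm{diag}(\sqrt j,\sqrt j,\beta_j)$. By the convergence just proved, there are $b>0$ and $i_0$ such that $|\psi(\theta)|^i\le e^{-b}$ whenever $i\ge i_0$ and $1\le|D_i\theta|\le2$. Suppose that $|D_{i_0}\theta|<1\le|D_j\theta|$, and let $i$ be the first index with $|D_i\theta|\ge1$. By \eqref{eq:beta}, we have $|D_i\theta|\le2$ and $|D_j\theta|\le2j/i$. Hence
$$|\psi(\theta)|^j\le e^{-bj/i}\le e^{-b|D_j\theta|/2}.$$
The map $\bv\mapsto(\ell_1(\bv),\ell_2(\bv),v_3)$ has determinant one, so it sends $\Gamma$ to a lattice of covolume $h$. Outside any neighbourhood of the dual lattice, $|\psi|$ is bounded away from $1$, by Proposition \ref{prop:walk} and the atom of $\zeta$ at $0$. The lemma follows from Fourier inversion, the change of variable $\theta\mapsto D_j\theta$ and dominated convergence. The projection of $\Gamma$ on the first and third coordinates also has covolume $h$, and the same proof applies to it.
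\end{proof}

\section{Fluctuations of the greedy independent set}

We now prove the two parts of Theorem \ref{thm:llt}.

\subsection{The local central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:llt} (i)]
We estimate \eqref{eq:walk} for $n\equiv1\pmod h$, uniformly in $k$.

\emph{Small values of $j$.} Let $z_0=\int_{2q/3}^1ds/\phi(s)>1$. By \eqref{eq:flow}, $\Y(z_0,1,2q/3)=1$. Hence $\P(\eta=(n,k,0))\le z_0^{-n}$, and the $j$th term of \eqref{eq:walk} is at most
$$z_0^{-n}\,\E\big[\eta_3z_0^{\eta_1}2^{-\eta_3}\big]\,\E\big[z_0^{\zeta_1}2^{-\zeta_3}\big]^j,$$
where both expectations are finite. So we can fix $\varepsilon\in(0,1/\nu)$ such that the terms with $j<\varepsilon n$ have an exponentially small sum.

\emph{A uniform bound.} If $W_j=\bv$, then on one of the two halves of the walk, $\ell_1$ deviates from its mean by at least $|\ell_1(\bv)-\nu j|/2$. Apply Chebyshev's inequality to this half and Lemma \ref{lem:llt} to the other. This gives
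\begin{equation}\label{eq:bound}
\P(W_j=\bv)\le\frac C{j\beta_j}\min\Big(1,\frac j{(\ell_1(\bv)-\nu j)^2}\Big).
\end{equation}
Over $K\le j\le2K$, the minimum sums to $O(\sqrt K)$, uniformly in $\bv$. Summing over dyadic ranges, we get
\begin{equation}\label{eq:green}
Q_n(\bv):=\sum_{j\ge\varepsilon n}\frac1j\,\P(W_j=\bv)\le\frac{C'}{n^{3/2}\beta_n}\qquad\text{for all }\bv .
\end{equation}

\emph{The main term.} Fix a value of $\eta$, and put $\bv=(n,k,0)-\eta\in\Gamma$ and $J=n/\nu$. Extend $\beta$ to real indices by the same definition. By \eqref{eq:bound}, the indices with $|j-J|>K\sqrt n$ contribute $O(K^{-1}n^{-3/2}\beta_n^{-1})$ to $Q_n(\bv)$. For the other indices $\beta_j\sim\beta_J$ by \eqref{eq:beta}, and Lemma \ref{lem:llt} produces a Riemann sum of mesh $\nu/\sqrt J$ in the first variable of $f$. Let $f_2$ and $f_3$ be the densities of the independent variables $Z_2$ and $Z_3$. Letting $n$ and then $K$ tend to infinity, we obtain, uniformly in $k$,
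$$Q_n(\bv)=\frac{h}{\nu J^{3/2}\beta_J}\left(f_2\Big(\frac{k-\iota n}{\sqrt J}\Big)f_3(0)+o(1)\right).$$
By \eqref{eq:green} and dominated convergence, we may multiply by $\eta_3$ and take expectations. Thus
$$\P(|\T|=n)\,\P(G_n=k)=\frac{h\,f_3(0)\,\E\eta_3}{\nu J^{3/2}\beta_J}\left(f_2\Big(\frac{k-\iota n}{\sqrt J}\Big)+o(1)\right).$$

Finally, sum \eqref{eq:walk} over $k$ and repeat the three steps with the first and third coordinates only. The bounds \eqref{eq:bound} and \eqref{eq:green} are multiplied by $\sqrt j$ and $\sqrt n$ respectively, and we find
$$\P(|\T|=n)\sim\frac{h\,f_3(0)\,\E\eta_3}{\nu J\beta_J}.$$
Dividing the last two displays proves the claim, since $\sqrt J\,Z_2$ has law $\mathcal N(0,\gamma^2n)$.
\end{proof}

\subsection{A critical tree without central limit theorem}

The example makes a single vertex of macroscopic degree appear with probability close to $1/2$, along a sparse sequence of sizes.

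\begin{proof}[Proof of Theorem \ref{thm:llt} (ii)]
Let $\mathcal M$ be the set of critical laws with finite support and $\mu_0,\mu_1>0$. We claim that for $\mu\in\mathcal M$, $\varepsilon>0$ and $N\ge1$, there are $\mu'\in\mathcal M$ and $n>N$ such that:
\begin{itemize}
\item $\sum_d(1+d)|\mu'_d-\mu_d|<\varepsilon$;
\item the laws of $\T_1,\dots,\T_N$ are the same under $\mu$ and $\mu'$;
\item under $\mu'$, an affine function of $G_n$ is within L\'evy distance $\varepsilon$ of the Bernoulli$(1/2)$ law.
\end{itemize}
Granting this, iterate the claim, each time taking for $N$ the previous $n$. Choose the errors $\varepsilon$ with sum less than the initial $\min(\mu_0,\mu_1)$. The limiting law is critical. Under it, affine functions of $G_n$ converge to a Bernoulli$(1/2)$ variable along a subsequence. This excludes asymptotic normality, by the convergence of types theorem.

We now prove the claim. For $t\in(0,1)$, let $\mu^t_d=\mu_dt^d/\phi(t)$, and write $1-\delta$ for the mean of $\mu^t$. A $\mu^t$-tree has mean size $1/\delta$. Let $\lambda(t)$ be $\delta$ times the mean size of its greedy independent set:
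$$\lambda(t)=\frac\delta t\sum_{n\ge1}\Big(\frac t{\phi(t)}\Big)^n\P(|\T|=n)\,\E[G_n].$$
This function is analytic on $(0,1)$, as $t<\phi(t)$. Since $\delta\le\lambda(t)\le1$, it tends to $1>\iota$ as $t\to0$. So we can fix $t$ arbitrarily close to $1$ with $\lambda(t)\ne\iota$.

For large $n$, put $D=\lfloor\delta n\rfloor$ and add to $\mu$ an atom of mass $\omega$ at $D$. Sample a tree with $n$ vertices proportionally to the product of the masses of its outdegrees. Let $S_i$ be a sum of $i$ independent variables of law $\mu$. By the cyclic lemma, the trees with exactly $j$ vertices of outdegree $D$ have total weight
$$\Omega_j=\frac1n\binom nj\omega^j\,\P(S_{n-j}=n-1-jD).$$
For large $n$ this vanishes if $j\delta>1$. The Cram\'er function $I(a)=\sup_{0<r\le1}\{(1-a)\log r-\log\phi(r)\}$ is strictly convex on $[0,1]$, with $I(a)=o(a)$ at $0$. Chernoff's bound gives $\Omega_j\le\omega^je^{-nI(j\delta)+o(n)}$. There is equality for $j=0,1$, by the local limit theorem for $\mu$ and $\mu^t$. Choose $\omega$ so that $\Omega_1=\Omega_0$; then $\omega=e^{nI(\delta)+o(n)}$. Since $I(j\delta)>jI(\delta)$ for $j\ge2$, each of the cases $j=0$ and $j=1$ has probability tending to $1/2$.

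Given $j=0$, we have $G_n/n\to\iota$ in probability, by part (i). Given $j=1$, cut the tree at the vertex of outdegree $D$. We obtain a $\mu^t$-tree biased by the choice of a leaf, and $D$ further $\mu^t$-trees, all independent but conditioned on their total size being $n$. The unconditioned total size has mean $n+O(1)$, so the conditioning event has probability of order $n^{-1/2}$. All the sizes have exponential moments, so laws of large numbers survive the conditioning. Thus, with probability tending to one:
\begin{itemize}
\item the biased tree has $o(n)$ vertices;
\item the greedy independent sets of the $D$ trees have total size $\lambda(t)n+o(n)$;
\item at least $\mu^t_0D/2$ of the $D$ trees are single vertices.
\end{itemize}
The vertex of outdegree $D$ can only be active if it is inspected before all these single vertices. So it is blocked with probability tending to one, and $G_n/n\to\lambda(t)$ given $j=1$. Altogether, $(G_n/n-\iota)/(\lambda(t)-\iota)$ converges in law to a Bernoulli$(1/2)$ variable.

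It remains to restore criticality. Let $\mu'_d$ be proportional to $(\mu_d+\omega\mathbf 1_{d=D})r^d$. This tilting does not change the conditioned trees, and the atom at $D$ does not affect $\T_1,\dots,\T_N$ once $D\ge N$. The law $\mu'$ is critical when
$$\phi(r)-r\phi'(r)=(D-1)\,\omega\,r^D .$$
The left-hand side decreases from $\mu_0$ to $0$ on $[0,1]$. So there is a unique solution $r\in(0,1)$, and it tends to $r_*=e^{-I(\delta)/\delta}$ as $n\to\infty$. Since $\omega r^D=O(1/D)$, the law $\mu'$ converges pointwise to $\mu^{r_*}$. Moreover $r_*\to1$ as $t\to1$. Hence $\mu'$ can be made arbitrarily close to $\mu$ on the finite support of $\mu$. Both laws have mass one and mean one, so $\sum_d(1+d)|\mu'_d-\mu_d|$ is then arbitrarily small. This proves the claim.
\end{proof}

\end{document}
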